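\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cJ{\mathcal J}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\cX{\mathcal X}\def\fS{\mathfrak S}
\def\va{\mathbf a}\def\vb{\mathbf b}\def\vf{\mathbf f}
\def\vt{\mathbf t}\def\vu{\mathbf u}\def\vv{\mathbf v}
\def\vw{\mathbf w}\def\vx{\mathbf x}\def\vy{\mathbf y}
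\def\vz{\mathbf z}\def\vY{\mathbf Y}
\def\balpha{\bm{\alpha}}\def\bbeta{\bm{\beta}}\def\blambda{\bm{\lambda}}
\def\sC{\mathsf C}\def\sD{\mathsf D}\def\sG{\mathsf G}\def\sN{\mathsf N}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Matrices of given rank with polynomial entries]
{An asymptotic formula for the number of matrices of given rank with polynomial entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count $m\times n$ matrices of rank $r<m\le n$ whose entries are values of fixed integer polynomials at independent integers from $[-H,H]$. For arbitrary non-constant polynomials there are $O(H^{nr}(\log H)^{O(1)})$ such matrices, and the exponent $nr$ is optimal. If all degrees are at least two, then, except for square matrices of rank one, we obtain an asymptotic formula with a power saving. Its main term comes entirely from zero or proportional rows and columns. This improves bounds of V.~Blomer and J.~Li and of A.~Mohammadi, A.~Ostafe and I.~E.~Shparlinski.
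\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $n\ge m$ and let $\vf=(f_{i,j})$ be an $m\times n$ matrix of non-constant polynomials $f_{i,j}\in\Z[X]$. For an integer $H\ge2$ we write $\cM_\vf(H)$ for the family of the $(2H+1)^{mn}$ matrices
\[
\left(f_{i,j}(x_{i,j})\right)_{1\le i\le m,\ 1\le j\le n},\qquad x_{i,j}\in\Z\cap[-H,H].
\]
Thus a matrix is counted once for each choice of the arguments which produces it. Let $L_{\vf,r}(H)$ be the number of members of $\cM_\vf(H)$ of rank $r$ and, for $m=n$, let $N_\vf(H)$ be the number of singular ones.

For $f_{i,j}=X^d$ these quantities appear in the work of Blomer and Li~\cite{BlLi} on correlations of values of diagonal forms. The general problem is due to Mohammadi, Ostafe and Shparlinski~\cite{MOS}. They observe that if all $f_{i,j}$ are equal, then repeating rows gives
\begin{equation}\label{eq:lower}
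L_{\vf,r}(H)\gg H^{nr},
\end{equation}
and they leave open whether $nr$ is the true exponent. We show that it is.

\subsection{Previous results}
For $f_{i,j}=X$ and $1\le r<m$, Katznelson~\cite{Katz} has shown that $L_{\vf,r}(H)$ is of order $H^{nr}$ if $m<n$, and of order $H^{nr}\log H$ if $m=n$. For $f_{i,j}=X^d$, the argument of~\cite[Lemma~3]{BlLi}, where proportional rows are excluded, leads to the exponent $mr+(n-r)(r-1)$.

For $r\ge4$ and polynomials of degrees at least $d\ge3$, it is shown in~\cite[Theorem~2.1]{MOS} that
\begin{equation}\label{eq:MOS}
L_{\vf,r}(H)\le H^{nr+m-r+\Delta+o(1)},
\end{equation}
where
\[
\Delta=\max_{3\le t\le r}\{0,\ (t-1)m-n(s_t-1)-r(t-s_t)\}
\]
with certain explicit numbers $s_t=\min\{d,t^{1/2}\}+O(1)$. For singular matrices this gives
\begin{equation}\label{eq:MOSsing}
N_\vf(H)\le H^{n^2-s_{n-1}+o(1)}.
\end{equation}
Both works rely on bounds for a single equation $\sum a_if_i(x_i)=0$ which are uniform in the coefficients. We know of no later improvement of~\eqref{eq:MOS} in this generality.

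For entries from an arbitrary set of $H$ real numbers, Shkredov and Shparlinski~\cite{ShSh} bound the number of singular matrices by $O(H^{n^2-2+2/n})$ when $n\ge4$. Entries from multiplicative groups of finite rank are treated in~\cite{MaOS}. Note that a geometric progression of length $H$ gives $\gg H^{nr+m-r}$ matrices of rank $r$. Hence an exponent below $nr+m-r$ requires information about the set of entries beyond its size.

\subsection{Description of our results}
We first replace the exponent in~\eqref{eq:MOS} by $nr$, for every rank and all non-constant polynomials. For polynomials of degree at least two we then show that all but $O(H^{nr-\eta})$ matrices of rank $r$ owe their rank to zero or proportional rows or columns. This leads to an asymptotic formula, which covers the whole range of~\eqref{eq:MOS}.

Instead of estimating each linear equation separately, we bound the $n$th moment of the number of possible rows in a subspace of $\R^n$. We subdivide projective space at all dyadic scales and stop when the points of a subspace become degenerate. This idea comes from the work of Solymosi and T\'oth~\cite{SoTo} on rich flats in well separated sets, and the notion of degeneracy is that of Elekes and T\'oth~\cite{ElTo}. Our points are not well separated. As a substitute, we show that they are evenly spread in the $n$th moment down to the smallest possible scale $H^{-n/(n-1)}$. Here we sum over rational subspaces, as in~\cite{Katz}.

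The power saving comes from the sparseness of the values of a non-linear polynomial in arithmetic progressions. This sparseness forces neighbouring points of a rich subspace to be almost dependent or to generate a sublattice of large index. Both events are rare, the second by a variant of the sieve of Ekedahl~\cite{Eke}. The richest subspaces are handled by considering the row space and the column space together.

\subsection{Notation}
The constants implied by $O$, $\ll$ and $\asymp$ may depend on the fixed polynomials (and so on $m$ and $n$) and on $\eps$. We write $U\lesssim V$ or $V\gtrsim U$ if $U\ll V(\log H)^A$ with $A$ depending only on $n$. We use $|\vv|$ for the maximum norm, and in the proofs we assume that $H$ is large. Elements of multisets are always counted with multiplicity.

\section{Main results}

\subsection{Arbitrary polynomials}

\begin{theorem}\label{thm:upper}
Let $n\ge m\ge r\ge1$ and let all $f_{i,j}$ be non-constant. Then, for some $A$ depending only on $n$,
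\[
L_{\vf,r}(H)\ll H^{nr}(\log H)^{A}.
\]
For $r=1$ one can take $A=1$.
\end{theorem}

By~\eqref{eq:lower} the exponent $nr$ cannot be lowered. In~\eqref{eq:MOSsing}, the saving $s_{n-1}$ is replaced by $n$, whatever the degrees are.

\subsection{Non-linear polynomials}
We call a matrix of rank $r$ \emph{row-trivial} if its non-zero rows fall into exactly $r$ classes of mutually proportional rows. We call it \emph{column-trivial} if its transpose is row-trivial.

\begin{theorem}\label{thm:paucity}
Let $n\ge m>r\ge1$ and let $\deg f_{i,j}\ge2$ for all $i,j$. There is $\eta>0$, depending only on $n$ and the degrees, such that all but $O(H^{nr-\eta})$ matrices of rank $r$ in $\cM_\vf(H)$ are
\begin{itemize}
\item row-trivial, if $m<n$;
\item row-trivial or column-trivial, if $m=n$.
\end{itemize}
\end{theorem}

We now define the constant in our asymptotic formula. Let $\cI$ be a subset of $\{1,\ldots,m\}$ with $1\le\#\cI<n$. Let $\cU_\cI$ be the set of primitive vectors $\vu\in\Z^\cI$ without zero coordinates, taken up to sign. For $\vu\in\cU_\cI$ and $1\le j\le n$ consider the curve
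\[
\cC_j(\vu)=\{\vx\in\R^\cI:~f_{i,j}(x_i)/u_i\text{ does not depend on } i\in\cI\}.
\]
Let $\rho_j(\vu)$ be the sum of $1/|\vv|$ over the distinct lines $\va+\R\vv\subseteq\cC_j(\vu)$, where $\va,\vv\in\Z^\cI$ and $\vv$ is primitive. We put
\[
\gamma(\cI)=\sum_{\vu\in\cU_\cI}\prod_{j=1}^n\rho_j(\vu).
\]
This series converges (see Section~\ref{sec:asym}), and $\gamma(\cI)=1$ if $\#\cI=1$. Let $\omega_i$ be the number of $\vx\in\Z^n$ with $f_{i,1}(x_1)=\cdots=f_{i,n}(x_n)=0$. Finally, let
\[
\fS_r(\vf)=\sum_{\{\cI_1,\ldots,\cI_r\}}\gamma(\cI_1)\cdots\gamma(\cI_r)
\prod_{i\notin\cI_1\cup\cdots\cup\cI_r}\omega_i,
\]
where the sum is over unordered collections of $r$ disjoint non-empty subsets of $\{1,\ldots,m\}$.

\begin{theorem}\label{thm:asym}
Let $n\ge m>r\ge1$, with $r\ge2$ if $m=n$, and let $\deg f_{i,j}\ge2$ for all $i,j$. There is $\eta>0$, depending only on $n$ and the degrees, such that
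\[
L_{\vf,r}(H)=C_{\vf,r}(2H)^{nr}+O\left(H^{nr-\eta}\right),
\]
where, with $\vf^{\,t}$ denoting the transpose of $\vf$,
\[
C_{\vf,r}=\begin{cases}\fS_r(\vf)&\text{if } m<n,\\
\fS_r(\vf)+\fS_r(\vf^{\,t})&\text{if } m=n.\end{cases}
\]
\end{theorem}

\begin{remark}
If all rows of $\vf$ are equal, then $\vu=(1,\ldots,1)$ shows that $\gamma(\cI)\ge1$, so $C_{\vf,r}>0$. For other $\vf$ the constant may vanish. For $r=m$, Theorem~\ref{thm:upper} gives $L_{\vf,m}(H)=(2H+1)^{mn}+O(H^{mn-n+o(1)})$.
\end{remark}

\begin{remark}
Neither restriction in Theorem~\ref{thm:asym} can be dropped. By~\cite{Katz}, an extra factor $\log H$ is present for square matrices with $f_{i,j}=X$. Raising all entries to the $d$th power preserves rank one. Hence for $m=n\ge2$ and $f_{i,j}=X^d$ we have $L_{\vf,1}(H)\gg H^n\log H$, which matches Theorem~\ref{thm:upper}.
\end{remark}

\begin{cor}\label{cor:powers}
Let $n\ge3$ and $d\ge2$. For some $\eta>0$, the number of integer solutions to $\det(x_{i,j}^d)_{1\le i,j\le n}=0$ with $|x_{i,j}|\le H$ is
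\[
\left(2n+\tau n(n-1)\left(\frac{2\zeta(n-1)}{\zeta(n)}-1\right)\right)(2H)^{n^2-n}
+O\left(H^{n^2-n-\eta}\right),
\]
where $\tau=2$ for odd $d$ and $\tau=2^n$ for even $d$.
\end{cor}

\section{Lattice points and polynomial values}

\subsection{Preparations}
Let $\Lambda\subseteq\R^n$ be a lattice of rank $s$. Let $\cK$ be a compact convex body in its span, symmetric about the origin, with successive minima $\mu_1\le\cdots\le\mu_s$. We use three classical facts, see~\cite[Chapters~V and~VIII]{Cas}:
\begin{itemize}
\item $\mu_1\cdots\mu_s\vol\cK\asymp\det\Lambda$;
\item $\Lambda$ has a basis $\vb_1,\ldots,\vb_s$ with $\vb_h\in s\mu_h\cK$;
\item if $\Lambda=\Z^n$, there is a non-zero $\vw\in\Z^n$ with $\vw\cdot\vz\ll1/\mu_n$ for all $\vz\in\cK$ (transference).
\end{itemize}

\begin{lemma}\label{lem:box}
For the above basis there are $B_h\ge1/\mu_h$ such that
\[
\cK\subseteq\{t_1\vb_1+\cdots+t_s\vb_s:~t_h\in\R,\ |t_h|\le B_h\},\qquad
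B_1\cdots B_s\asymp\frac{\vol\cK}{\det\Lambda}.
\]
In particular, $\#(\Lambda\cap\cK)\ll\vol\cK/\det\Lambda$ if $\mu_s\le1$.
\end{lemma}

\begin{proof}
If $\vy=\sum t_i\vb_i\in\cK$, then $\cK$ contains the convex hull of $\pm\vy$ and $\pm\vb_i/(s\mu_i)$, $i\ne h$. Comparing volumes gives $t_h\ll1/\mu_h$.
\end{proof}

For a rational subspace $W\subseteq\R^n$ put $\det W=\det(W\cap\Z^n)$. By a theorem of Schmidt~\cite{Sch}, there are $O(B^n)$ rational subspaces with $\det W\le B$. Hence, for $B\ge2$,
\begin{equation}\label{eq:Schmidt}
\sum_{\det W\le B}(\det W)^{-n}\ll\log B.
\end{equation}

\subsection{Integer points in tubes}
Fix $n\ge2$ and a constant $C\ge1$, on which the implied constants may depend. Let $Z\ge2$ and $0<\delta\le1$ be such that
\[
M=Z^n\delta^{n-1}\ge1.
\]
For $\balpha=(\alpha_2,\ldots,\alpha_n)\in[-C,C]^{n-1}$ we define the tube
\[
\cT(\balpha)=\{\vz\in\R^n:~|z_1|\le2Z,\ |z_i-\alpha_iz_1|\le CZ\delta\text{ for } 2\le i\le n\},
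\]
whose volume is of order $M$. Let $\sN(\balpha)$ be the number of its integer points with $|z_1|\ge Z$. We call the tube \emph{regular} if its last minimum with respect to $\Z^n$ satisfies $\mu_n\le M^{-1/(2n)}$.

\begin{lemma}\label{lem:tubes}
Let $\cA\subseteq[-C,C]^{n-1}$ have $O(1)$ points in every cube of side $\delta$. Then
\[
\sum_{\balpha\in\cA}\sN(\balpha)^n\ll Z^nM^{n-1}\log Z,
\]
and the irregular tubes contribute $O(Z^nM^{n-3/2}\log Z)$ to this sum.
\end{lemma}

\begin{proof}
Since $\#\cA\ll\delta^{-(n-1)}\le Z^n$, we can assume that $Z$ is large. Suppose that $\sN(\balpha)\ge1$. Let $W$ be the span of $\cT(\balpha)\cap\Z^n$ and let $s=\dim W$. The tube lies within $O(Z\delta)$ of a segment of length $O(Z)$. Projecting this segment orthogonally onto $W$, we see that $\cT(\balpha)\cap W$ has $s$-dimensional volume $O(Z^s\delta^{s-1})$. By Lemma~\ref{lem:box},
\[
1\le\sN(\balpha)\ll Z^s\delta^{s-1}/\det W.
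\]
Moreover, $\balpha$ lies within $O(\delta)$ of the affine subspace $\{\bbeta:~(1,\bbeta)\in W\}$, which has dimension $s-1$. So each $W$ arises from $O(\delta^{-(s-1)})$ points of $\cA$. By~\eqref{eq:Schmidt}, a given $s$ contributes
\[
\ll\delta^{-(s-1)}\left(Z^s\delta^{s-1}\right)^n\log Z=Z^nM^{s-1}\log Z.
\]
This proves the first claim.

For the second claim it remains to consider irregular tubes with $s=n$, for which $\sN(\balpha)\ll M$. Put $T=M^{1/(2n)}\le Z^{1/2}$. By transference there is a non-zero $\vw\in\Z^n$ with
\[
w_1+w_2\alpha_2+\cdots+w_n\alpha_n\ll T/Z,\qquad w_2,\ldots,w_n\ll T/(Z\delta).
\]
As $T/Z$ is small, $(w_2,\ldots,w_n)$ is non-zero and its norm is of order $|\vw|$. Thus $\vw$ confines $\balpha$ to a slab of width $O(T/(Z|\vw|))$, where $T/(Z|\vw|)\gg\delta$. The number of irregular tubes is therefore
\[
\ll\delta^{-(n-1)}\sum_{0<|\vw|\ll T/(Z\delta)}\frac{T}{Z|\vw|}
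\ll\delta^{-(n-1)}\frac{T^n}{M}=Z^nM^{-3/2}.
\]
Multiplying by $M^n$, we obtain the result.
\end{proof}

\subsection{Common divisors and small values}
Part~(i) of the next lemma is a form of the Ekedahl sieve. A version for prime divisors with the same uniformity is due to Browning and Heath-Brown~\cite[Lemma~2.1]{BHB}. We need composite divisors, so we give a proof. Part~(ii) is a standard sublevel set estimate. We agree that the greatest common divisor of a list of zeros is $\infty$.

\begin{lemma}\label{lem:sieve}
For fixed $s\ge0$ and $d\ge1$ there is $c>0$ with the following properties. Let $1\le T\le B_h\le H^{O(1)}$ for $1\le h\le s$, and let $\vt$ be a uniformly random integer point of the box $\prod_{h=1}^s[-B_h,B_h]$.
\begin{itemize}
\item[(i)] Let $F_1,\ldots,F_q\in\Z[X_1,\ldots,X_s]$, with $q=O(1)$, have degrees at most $d$ and coefficients of size $H^{O(1)}$. If their greatest common divisor in this ring is a non-zero integer of size $O(1)$, then
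\[
\Pr\left(\gcd(F_1(\vt),\ldots,F_q(\vt))\ge T\right)\le T^{-c}H^{o(1)}.
\]
\item[(ii)] Let $F\in\R[X_1,\ldots,X_s]$ be non-zero of degree at most $d$, and let $\|F\|$ be the maximum of $|F|$ on the real box. Then
\[
\Pr\left(|F(\vt)|\le\|F\|/T\right)\ll T^{-c}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Write $\vt=(\vt',t_s)$ and $\sigma=1/(d(d+1))$.

(i) We may assume that $F_1\ne0$. Each non-constant irreducible factor of $F_1$ divides $F_0=\sum_ia^{i-1}F_i$ for at most $q-1$ integers $a$. So for some $a=O(1)$ the polynomials $F_0$ and $F_1$ are coprime over $\Q$. Let $P$ be their resultant in $X_s$ or, if one of them is non-zero and free of $X_s$, that polynomial. Then $P\in\Z[X_1,\ldots,X_{s-1}]$ is a non-zero element of the ideal $(F_1,\ldots,F_q)$. It has bounded degree and coefficients of size $H^{O(1)}$, and $\Pr(P(\vt')=0)\ll1/T$.

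The coefficients of all $F_i$ with respect to $X_s$ again satisfy the hypothesis. Let $g_0$ be the greatest common divisor of their values at $\vt'$. By induction, it suffices to consider a fixed $\vt'$ with $P(\vt')\ne0$ and $g_0<T^{1/2}$. Then $g=\gcd(F_1(\vt),\ldots,F_q(\vt))$ is one of the $H^{o(1)}$ divisors of $P(\vt')$.

Fix such a divisor $g\ge T$. Suppose that $g$ divides all $F_i(\vt)$ for $d+1$ distinct values of $t_s$, and let $v$ be the Vandermonde determinant of these values. By Cramer's rule $g\mid g_0v$, so $|v|>T^{1/2}$. Hence an interval of length $T^\sigma$ contains at most $d$ such values, and they have probability $O(T^{-\sigma})$.

(ii) Write $F=\sum_{i=0}^dG_i\cdot(X_s/B_s)^i$ with $G_i$ free of $X_s$, and choose $i$ with $\|G_i\|\gg\|F\|$. By induction, it suffices to consider a fixed $\vt'$ with $|G_i(\vt')|>\|G_i\|T^{-1/2}$. Suppose that $|F(\vt)|\le\|F\|/T$ for $d+1$ values of $t_s$. By Cramer's rule, the Vandermonde determinant of the numbers $t_s/B_s$ is $O(T^{-1/2})$. So two of these values differ by $O(B_sT^{-\sigma})$. Hence all such $t_s$ lie in $d$ intervals of this length, and they have probability $O(T^{-\sigma}+1/T)$.
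\end{proof}

For an $r\times n$ integer matrix $\vY$, let $\sG(\vY)$ be the greatest common divisor of its $r\times r$ minors. If the rows are independent and span $W$, this is the index in $W\cap\Z^n$ of the lattice which they generate.

\begin{cor}\label{cor:gcd}
Let $\vf$ be an $r\times n$ matrix of non-constant polynomials with $1\le r<n$. The greatest common divisor of the $r\times r$ minors of $(f_{i,j}(X_{i,j}))$ is a non-zero integer. For some $c>0$ depending only on $n$ and the degrees, and $1\le T\le H$, at most $H^{nr+o(1)}T^{-c}$ matrices $\vY\in\cM_\vf(H)$ have $\sG(\vY)\ge T$.
\end{cor}

\begin{proof}
All minors are non-zero polynomials, and each variable is absent from at least one of them. This proves the first claim, and Lemma~\ref{lem:sieve}~(i) gives the second.
\end{proof}

\subsection{Values of non-linear polynomials}
Let $\xi_f\in\Q$ be the mean of the complex roots of $f$. We call $f$ \emph{centred} if $\xi_f=0$, that is, if the coefficient of $X^{\deg f-1}$ vanishes.

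By the theorem of Bombieri and Pila~\cite{BoPi}, a plane curve of fixed degree at least two which is irreducible over $\Q$ has at most $H^{1/2+o(1)}$ integer points in $[-H,H]^2$, uniformly in its coefficients. (If the curve is not absolutely irreducible, B\'ezout's theorem gives $O(1)$.)

\begin{lemma}\label{lem:curve}
Let $f,g\in\Z[X]$ be fixed polynomials of degrees at least two, and let $a,b,h\in\Q$ with $ab\ne0$. Uniformly in $a,b,h$, all but $H^{1/2+o(1)}$ integer points in $[-H,H]^2$ on the curve
\[
af(x)+bg(y)=h
\]
lie on rational lines contained in it. Every line in the curve passes through $(\xi_f,\xi_g)$. In particular, there is no line unless $h=af(\xi_f)+bg(\xi_g)$.
\end{lemma}

\begin{proof}
The first claim follows on factoring over $\Q$. A line in the curve is not parallel to an axis, so it has the form $y-\xi_g=\alpha(x-\xi_f)+\beta$ with $\alpha\ne0$. Then $f$ and $g$ have the same degree $d\ge2$, and the coefficient of $(x-\xi_f)^{d-1}$ shows that $\beta=0$.
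\end{proof}

\begin{lemma}\label{lem:AP}
Let $f\in\Z[X]$ be fixed, of degree at least two. Uniformly in integers $a\ne0$ and $b$, and in $B\ge1$, there are at most $B^{1/2}H^{o(1)}$ integers $t\in[-B,B]$ such that $at+b=f(x)$ for some integer $x\in[-H,H]$.
\end{lemma}

\begin{proof}
Two distinct such $t$ give $f(x)-f(x')=ah$ with $0<|h|\le2B$. If this equation is soluble then $|ah|\le H^{O(1)}$. So for each $h$ the divisor $x-x'$ of $ah$ takes $H^{o(1)}$ values. As $\deg f\ge2$, each of them determines $x$ in $O(1)$ ways. Hence there are at most $BH^{o(1)}$ pairs.
\end{proof}

\section{Point counting on linear subspaces}\label{sec:subspaces}

\subsection{Blocks and cells}
In this section $n\ge2$, and $g_1,\ldots,g_n\in\Z[X]$ are fixed centred polynomials of degrees $d_j\ge1$. Thus
\begin{equation}\label{eq:centred}
g_j(x)=a_jx^{d_j}\left(1+O(x^{-2})\right),\qquad |x|\ge1.
\end{equation}
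Fix a power of two $Z_0\ge2$ such that the last factor lies in $[1/2,2]$ whenever $|x|\ge Z_0$. We split $\Z\cap[-H,H]$ into $O(\log H)$ pieces:
\begin{itemize}
\item the singletons $\{x\}$ with $|x|<Z_0$, which have \emph{scale} $1$;
\item the parts with $Z\le x<2Z$ or with $Z\le-x<2Z$, where $Z\in[Z_0,H]$ is a power of two, which have scale $Z$.
\end{itemize}
Pieces $I_1,\ldots,I_n$ of scales $Z_1,\ldots,Z_n$ define a \emph{block}, which is the multiset
\[
\cB=\{(g_1(x_1),\ldots,g_n(x_n)):~x_j\in I_j\}.
\]
On a block, each coordinate either vanishes identically, or has constant sign and varies by a bounded factor. We discard the blocks which consist of the zero vector, and call a block \emph{full} if no coordinate vanishes. For a linear subspace $W\subseteq\R^n$ put $k_\cB(W)=\#(\cB\cap W)$. A vector of $W$ is determined by $\dim W$ suitable coordinates, so
\begin{equation}\label{eq:triv}
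k_\cB(W)\ll H^{\dim W}.
\end{equation}

Let $\cB$ be full and fix an element $(Y_1,\ldots,Y_n)\in\cB$. For some constant $C_0$ we have $C_0^{-1}<y_j/Y_j<C_0$ for all $\vy\in\cB$. Hence the map
\[
\pi(\vy)=C_0^{-2}\left(\frac{y_j/Y_j}{y_n/Y_n}\right)_{1\le j<n}
\]
sends $\cB$ into $(C_0^{-4},1)^{n-1}$. It sends a linear subspace of dimension $i$ into an affine subspace of dimension at most $i-1$.

Let $J$ be the least integer with $2^J\ge H^{n/(n-1)}$. For $0\le\ell\le J$, a \emph{cell} of level $\ell$ is the preimage under $\pi$ of a half-open dyadic subcube of $[0,1)^{n-1}$ of side $2^{-\ell}$. Let $Q_\ell(\vy)$ be the cell of level $\ell$ containing $\vy$, and put
\[
A_\ell(\vy)=\#(\cB\cap Q_\ell(\vy)).
\]

Suppose that $\vy_1,\ldots,\vy_n\in\cB$, with $y_{i,j}=g_j(x_{i,j})$, lie in one cell of level $\ell$, and put $\delta=2^{-\ell}$. Then $y_{i,j}/y_{1,j}=y_{i,n}/y_{1,n}+O(\delta)$. So there is a point $\blambda=(\lambda_2,\ldots,\lambda_n)$ of the grid
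\[
\cG_\delta=\delta\Z^{n-1}\cap[C_0^{-2},C_0^2+1]^{n-1}
\]
such that for every $j$, with some constant $C_1\ge1$,
\begin{equation}\label{eq:ratio}
\left|\frac{g_j(x_{i,j})}{g_j(x_{1,j})}-\lambda_i\right|\le C_1\delta,\qquad 2\le i\le n.
\end{equation}
For fixed $\blambda$ these are separate conditions on the columns of $(x_{i,j})$. If $Z_j>1$, then by~\eqref{eq:centred} they imply
\begin{equation}\label{eq:tube}
x_{i,j}/x_{1,j}=\lambda_i^{1/d_j}+O\left(\delta+Z_j^{-2}\right),\qquad 2\le i\le n.
\end{equation}
Thus the $j$th column lies in a tube with slopes $\blambda^{1/d_j}=(\lambda_i^{1/d_j})_{i=2}^n$. The map $\blambda\mapsto\blambda^{1/d_j}$ changes distances by a bounded factor.

\begin{lemma}\label{lem:energy}
For a full block and $0\le\ell\le J$ we have
\[
\sum_{\vy\in\cB}A_\ell(\vy)^{n-1}\ll2^{(n-1)^2(J-\ell)}Z_1\cdots Z_n\log H.
\]
\end{lemma}

\begin{proof}
The left side is the sum of $(\#(\cB\cap Q))^n$ over the cells $Q$ of level $\ell$. Each of them consists of $2^{(n-1)(J-\ell)}$ cells of level $J$. By the H\"older inequality it is therefore enough to take $\ell=J$.

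Let $\delta=2^{-J}$ and let $\sN_j(\blambda)$ be the number of columns in $I_j^n$ which satisfy~\eqref{eq:ratio}. Our sum is at most
\[
\sum_{\blambda\in\cG_\delta}\prod_{j=1}^n\sN_j(\blambda)
\le\prod_{j=1}^n\Bigl(\sum_{\blambda\in\cG_\delta}\sN_j(\blambda)^n\Bigr)^{1/n}.
\]
We claim that the $j$th inner sum is $O(Z_j^n\log H)$. Each column is counted for $O(1)$ points $\blambda$, which proves this if $Z_j=1$. Otherwise put
\[
\delta_j=Z_j^{-n/(n-1)}\ge\max\{\delta,Z_j^{-2}\}.
\]
Partition $\cG_\delta$ by a grid of cubes of side $\delta_j$, and choose a point $\blambda_0$ in each non-empty part. By~\eqref{eq:tube}, the sum of $\sN_j(\blambda)$ over this part is $O(\sN(\blambda_0^{1/d_j}))$, where the tubes have parameters $Z_j$, $\delta_j$ and a large enough $C$. Lemma~\ref{lem:tubes} with $M=1$ now proves the claim.
\end{proof}

\subsection{A moment bound}
We say that $W$ is \emph{non-degenerate} for a block $\cB$ if $k_\cB(W)\ge1$ and every proper subspace of $W$ misses at least $k_\cB(W)/(2n)$ elements of $\cB\cap W$. Let $\cW_r(\cB)$ be the set of non-degenerate subspaces of dimension $r$. We first show that such a subspace has many bases consisting of neighbouring points.

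\begin{lemma}\label{lem:stop}
Let $\cB$ be full, $1\le r<n$, $W\in\cW_r(\cB)$ and $k=k_\cB(W)$. There are integers $J=\ell_1\ge\ell_2\ge\cdots\ge\ell_r\ge0$ such that, with
\[
S=\ell_2+\cdots+\ell_r\qquad\text{and}\qquad E=S-(r-1)\ell_r\ge0,
\]
we have
\[
k^n\lesssim2^{(n-1)S-E}\min\{1,k2^{-S}\}\sum_{\vy_1,\ldots,\vy_r}A_J(\vy_1)^{n-r}.
\]
The sum is over the bases $(\vy_1,\ldots,\vy_r)\in\cB^r$ of $W$ with $\vy_i\in Q_{\ell_i}(\vy_1)$ for all $i$.
\end{lemma}

\begin{proof}
Let $\cX=\cB\cap W$. For $2\le i\le r$, call a cell $Q$ \emph{$i$-good} if every linear subspace of dimension less than $i$ misses at least $\#(\cX\cap Q)/(2n)$ elements of $\cX\cap Q$. The cell of level $0$ is $i$-good. For $\vy\in\cX$, let $\ell_i(\vy)$ be the largest $\ell\le J$ such that $Q_0(\vy),\ldots,Q_\ell(\vy)$ are all $i$-good. Clearly $\ell_2(\vy)\ge\cdots\ge\ell_r(\vy)$.

In each maximal cell which is not $i$-good, choose a subspace violating the condition, and delete the elements of $\cX$ in this cell which it misses. For fixed $i$ these cells are disjoint, so altogether we delete at most $k/2$ elements. By the pigeonhole principle, there is a multiset $\cX'$ of $\gtrsim k$ remaining elements on which each function $\ell_i(\vy)$ has a constant value $\ell_i$. Put $\ell_1=J$ and $\ell_{r+1}=-1$.

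Let $\sC(\ell)$ be the number of cells of level $\ell$ which meet $\cX'$, and put $\sC(-1)=1$. Suppose that $1\le i\le r$ and $\ell_{i+1}<\ell\le\ell_i$. In each cell of level $\ell_{i+1}+1$, the elements of $\cX'$ lie in a subspace of dimension at most $i$. For $i<r$ this follows from the deletion, and for $i=r$ we take $W$. An affine subspace of dimension $i-1$ meets $O(2^{(i-1)h})$ of the subcubes obtained by halving the sides of a cube $h$ times. Therefore
\[
\sC(\ell)\ll2^{(i-1)(\ell-\ell_{i+1})}\sC(\ell_{i+1}).
\]
Applying this for $i=r,r-1,\ldots,1$, we obtain
\[
\sC(\ell)\ll2^{\min\{\ell,\ell_2\}+\cdots+\min\{\ell,\ell_r\}},\qquad 0\le\ell\le J.
\]
In particular, $\sC(\ell_i)\ll2^S$ for all $i$, and $\sC(\ell_r)\ll2^{S-E}$.

For each $i=1,\ldots,r$, the inequality
\[
\#(\cX\cap Q_{\ell_i}(\vy_1))\ge\frac{\#\cX'}{2r\,\sC(\ell_i)}
\]
fails for at most $\#\cX'/(2r)$ elements $\vy_1\in\cX'$. So it holds for all $i$ for $\gtrsim k$ elements $\vy_1$. Given such an element, we successively choose $\vy_i\in\cX\cap Q_{\ell_i}(\vy_1)$ outside the span of $\vy_1,\ldots,\vy_{i-1}$. As this cell is $i$-good, there are $\gtrsim k/\sC(\ell_i)$ choices. In total we obtain $\gtrsim k^r2^{-(r-1)S+E}$ bases. For each of them
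\[
A_J(\vy_1)^{n-r}\gtrsim\max\{1,k2^{-S}\}^{n-r}\ge\frac{(k2^{-S})^{n-r}}{\min\{1,k2^{-S}\}},
\]
and the result follows.
\end{proof}

\begin{prop}\label{prop:moment}
If $\cB$ is full and $1\le r<n$, then
\begin{equation}\label{eq:full}
\sum_{W\in\cW_r(\cB)}k_\cB(W)^n\lesssim Z_1\cdots Z_nH^{n(r-1)}.
\end{equation}
For any block, with $\nu$ non-vanishing coordinates, and any $r\ge1$,
\begin{equation}\label{eq:moment}
\sum_{W\in\cW_r(\cB)}k_\cB(W)^\nu\lesssim H^{\nu r}
\quad\text{and}\quad
\sum_{W\in\cW_r(\cB)}k_\cB(W)^n\lesssim H^{nr}.
\end{equation}
\end{prop}

\begin{proof}
There are $\lesssim1$ possibilities for the levels in Lemma~\ref{lem:stop}. A basis determines $W$, so the subspaces with given levels contribute
\[
\lesssim2^{(n-1)S}\sum_{\vy\in\cB}A_J(\vy)^{n-r}\prod_{i=2}^rA_{\ell_i}(\vy).
\]
Each term has $n-1$ factors. By the H\"older inequality and Lemma~\ref{lem:energy}, this is
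\[
\lesssim2^{(n-1)S}Z_1\cdots Z_n\prod_{i=2}^r2^{(n-1)(J-\ell_i)}\ll Z_1\cdots Z_nH^{n(r-1)},
\]
which proves~\eqref{eq:full}.

For $r<\nu$, the first bound in~\eqref{eq:moment} follows from~\eqref{eq:full} in dimension $\nu$, after deleting the vanishing coordinates. For $r\ge\nu$ there is at most one subspace, and we use~\eqref{eq:triv}. The second bound follows from the first and~\eqref{eq:triv}.
\end{proof}

\subsection{A power saving for non-linear polynomials}
Let $2\le r<n$. For a full block $\cB$ and $\vY=(\vy_1,\ldots,\vy_r)\in\cB^r$, viewed as an $r\times n$ matrix, put
\[
\sD(\vY)=\left|\det(y_{i,j}/Y_j)_{1\le i,j\le r}\right|.
\]

\begin{lemma}\label{lem:index}
Suppose that all $d_j\ge2$. If $\vY\in\cB^r$ is a basis of $W$, then
\[
\sG(\vY)\ge\sD(\vY)\,k_\cB(W)^{1+1/(2r)}H^{-o(1)}.
\]
\end{lemma}

\begin{proof}
We may assume that $\sD(\vY)\ne0$. Put $\Lambda=W\cap\Z^n$ and
\[
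\cK=\{\vy\in W:~|y_j|\le C_0|Y_j|\text{ for all } j\},\qquad\Omega=\vol\cK/\det\Lambda.
\]
The map $\vy\mapsto(y_j/Y_j)_{j\le r}$ is an isomorphism from $W$ to $\R^r$. It sends $\cK$ into $[-C_0,C_0]^r$ and $\Lambda$ to a lattice of determinant $\sD(\vY)/\sG(\vY)$. Hence $\Omega\ll\sG(\vY)/\sD(\vY)$.

Now apply Lemma~\ref{lem:box}. Since $\cK$ contains $\cB\cap W$, we have $\mu_r\le1$, so all $B_i\ge1$. The largest of them, say $B_h$, satisfies $B_h\gg\Omega^{1/r}$. We count the elements $\sum t_i\vb_i$ of $\cB\cap W$, each of which has multiplicity $O(1)$. Fix all $t_i$ with $i\ne h$, and apply Lemma~\ref{lem:AP} to a coordinate in which $\vb_h$ is non-zero. This gives
\[
k_\cB(W)\le\Omega B_h^{-1/2}H^{o(1)}\le\Omega^{1-1/(2r)}H^{o(1)},
\]
and the result follows.
\end{proof}

Given $\delta=2^{-\ell}$ and $T\ge2$, we call $\vY\in\cB^r$ \emph{exceptional} if
\[
\sG(\vY)\ge T\qquad\text{or}\qquad\sD(\vY)\le\delta^{r-1}/T.
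\]

\begin{lemma}\label{lem:exceptional}
Suppose that $Z_j^n\delta^{n-1}\ge T^{2n}$ for all $j$, and put $M=H^n\delta^{n-1}$. The number of $(\vy_1,\ldots,\vy_n)\in\cB^n$ which lie in one cell of level $\ell$, and for which $(\vy_1,\ldots,\vy_r)$ is exceptional, is at most
\[
H^{n+o(1)}M^{n-1}T^{-c}.
\]
Here $c>0$ depends only on $n$ and the degrees.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:energy} we can assume that $T$ is large. Put $M_j=Z_j^n\delta^{n-1}$, so that $T^{2n}\le M_j\le M$ and $\delta\ge Z_j^{-2}$. For $\blambda\in\cG_\delta$ let $\cT_j$ be the tube $\cT(\blambda^{1/d_j})$ with parameters $Z_j$, $\delta$ and a large enough $C$. By~\eqref{eq:tube}, each tuple to be counted has some $\blambda$ such that, for all $j$, the $j$th column of its arguments $(x_{i,j})$ is an integer point of $\cT_j$ with $|x_{1,j}|\ge Z_j$.

By the H\"older inequality and Lemma~\ref{lem:tubes}, the points $\blambda$ for which a given tube $\cT_h$ is irregular contribute
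\[
\lesssim M_h^{-1/(2n)}\prod_{j=1}^n\left(Z_j^nM_j^{n-1}\right)^{1/n}\le H^nM^{n-1}T^{-1}.
\]

Now fix $\blambda$ for which all $n$ tubes are regular, and apply Lemma~\ref{lem:box} to each of them. We get a unimodular change of the $n^2$ variables $x_{i,j}$, with coefficients $O(H)$, after which $\cT_1\times\cdots\times\cT_n$ lies in a box centred at the origin. This box has half-sides at least $T$ and contains $O(M^n)$ integer points. The change of variables preserves the greatest common divisor of the $r\times r$ minors of the first $r$ rows of $(g_j(X_{i,j}))$, which is a fixed integer by Corollary~\ref{cor:gcd}. By Lemma~\ref{lem:sieve}~(i), at most $M^nT^{-c}H^{o(1)}$ integer points of the box have $\sG\ge T$.

Next, $\sD$ is the absolute value of a polynomial in the $x_{i,j}$. We claim that its maximum on the real box is $\gg\delta^{r-1}$. Take $x_{1,j}=Z_j$. Since $Z_j\ge T$ is large, for $i\ge2$ there are positive reals $x_{i,j}\asymp Z_j$ with
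\[
\frac{g_j(x_{i,j})}{g_j(x_{1,j})}=
\begin{cases}\lambda_i+\delta&\text{if } j=i,\\ \lambda_i&\text{if } j\ne i.\end{cases}
\]
They satisfy~\eqref{eq:tube}, so this point lies in $\cT_1\times\cdots\times\cT_n$ if $C$ is large enough. Subtracting multiples of the first row, we see that the matrix $(g_j(x_{i,j})/g_j(x_{1,j}))_{i,j\le r}$ has determinant $\delta^{r-1}$. As $|g_j(Z_j)|\asymp|Y_j|$, the claim follows. By Lemma~\ref{lem:sieve}~(ii), only $O(M^nT^{-c})$ integer points of the box have $\sD\le\delta^{r-1}/T$.

It remains to sum over the $O(\delta^{-(n-1)})=O(H^n/M)$ points $\blambda$.
\end{proof}

We now put
\begin{equation}\label{eq:kappa}
\kappa=\frac{n(r-1)}{n-1}=r-\frac{n-r}{n-1}.
\end{equation}

\begin{prop}\label{prop:saving}
Suppose that all $d_j\ge2$ and that $2\le r<n$. For each $\eps>0$ there is $\eta>0$, depending only on $\eps$, $n$ and the degrees, such that for every block
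\[
\sum_{\substack{W\in\cW_r(\cB)\\ H^\eps\le k_\cB(W)\le H^{\kappa-\eps}}}k_\cB(W)^n\ll H^{nr-\eta}.
\]
\end{prop}

\begin{proof}
If $\cB$ has $\nu<n$ non-vanishing coordinates, then by~\eqref{eq:moment} the sum is $\lesssim H^{\nu r+(n-\nu)\kappa}$. This suffices, as $\kappa<r$.

Now let $\cB$ be full. Put $T=H^{\eps/(8n)}$ and let $0<\theta\le\eps/(4n)$ be chosen later. By~\eqref{eq:full} we can assume that all $Z_j\ge H^{1-\theta}$. Apply Lemma~\ref{lem:stop} to each $W$, and write $k=k_\cB(W)$. If $2^E>H^\theta$ or $2^S>kH^\theta$, then $2^{-E}\min\{1,k2^{-S}\}<H^{-\theta}$. By the proof of~\eqref{eq:full}, such $W$ contribute $\lesssim H^{nr-\theta}$.

We group the other $W$ according to $\ell=\ell_r$, and put $\delta=2^{-\ell}$. For these $W$,
\begin{equation}\label{eq:balanced}
\delta^{-(r-1)}\le2^S\le H^\theta\min\{k,\delta^{-(r-1)}\}.
\end{equation}
Since $k\le H^{\kappa-\eps}$, this gives $\delta^{-(n-1)}\le H^{n-\eps/2}$. Hence $Z_j^n\delta^{n-1}\ge H^{\eps/4}=T^{2n}$, and Lemma~\ref{lem:exceptional} applies. Since $k\ge H^\eps$, Lemma~\ref{lem:index} and~\eqref{eq:balanced} show that every basis $\vY\in\cB^r$ of $W$ satisfies
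\[
\sG(\vY)\ge\sD(\vY)\delta^{-(r-1)}H^{\eps/(2r)-\theta-o(1)}\ge\sD(\vY)\delta^{-(r-1)}T^2.
\]
Thus every such basis is exceptional.

Let $b(\vy)$ be the number of exceptional $r$-tuples in $\cB\cap Q_\ell(\vy)$ with first element $\vy$. By Lemma~\ref{lem:stop} and~\eqref{eq:balanced}, our group contributes
\begin{equation}\label{eq:group}
\lesssim H^{n\theta}\delta^{-(n-1)(r-1)}\sum_{\vy\in\cB}b(\vy)A_J(\vy)^{n-r}.
\end{equation}
Put $p=(n-1)/(r-1)$, whose conjugate exponent is $(n-1)/(n-r)$. As $b(\vy)\le A_\ell(\vy)^{r-1}$, Lemma~\ref{lem:exceptional} gives
\[
\sum_{\vy\in\cB}b(\vy)^p\le\sum_{\vy\in\cB}b(\vy)A_\ell(\vy)^{n-r}\le H^{n+o(1)}M^{n-1}T^{-c},
\]
where $M=H^n\delta^{n-1}$. By the H\"older inequality and Lemma~\ref{lem:energy}, the sum in~\eqref{eq:group} is at most $H^{n+o(1)}M^{r-1}T^{-c/n}$. So~\eqref{eq:group} is at most $H^{nr+n\theta+o(1)}T^{-c/n}$. Taking $\theta$ small enough completes the proof.
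\end{proof}

\section{Proofs of main results}

\subsection{Preliminary reductions}\label{sec:reduce}
We can assume that $n\ge2$. Let $e$ be the largest degree in $\vf$ and let $q$ be a common denominator of the numbers $\xi_{f_{i,j}}$. The polynomials
\[
\widetilde f_{i,j}(X)=q^ef_{i,j}\left(X/q+\xi_{f_{i,j}}\right)\in\Z[X]
\]
are centred. Multiplication by $q^e$ embeds $\cM_\vf(H)$ in $\cM_{\widetilde\vf}(2qH)$ and preserves row and column spaces. So, when proving upper bounds, we may assume that all $f_{i,j}$ are centred.

Let $\cP$ be the multiset of all non-zero vectors $(f_{i,1}(x_1),\ldots,f_{i,n}(x_n))$ with $1\le i\le m$ and integers $|x_j|\le H$. It has $O(H^n)$ elements. Applying Section~\ref{sec:subspaces} to each row of $\vf$, we split it into $\lesssim1$ blocks. For a subspace $V$ put $k(V)=\#(\cP\cap V)$. A zero row arises in $O(1)$ ways, so if $k(V)\ge1$ then a row can be chosen in $V$ in $O(k(V))$ ways.

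\begin{lemma}\label{lem:rich}
Let $n\ge m\ge r\ge1$ and $K\ge1$.
\begin{itemize}
\item[(i)] There are $\lesssim H^{nr}K^{-n}$ subspaces $V$ of dimension $r$, spanned by elements of $\cP$, with $k(V)\ge K$.
\item[(ii)] There are $\lesssim H^{nr}K^{m-n}$ matrices of rank $r$ in $\cM_\vf(H)$ whose row space $V$ has $k(V)\ge K$.
\end{itemize}
\end{lemma}

\begin{proof}
By dyadic decomposition we can assume that $K\le k(V)<2K$. Choose a block with $k_\cB(V)\gtrsim K$. If $V$ is degenerate for $\cB$, pass to a proper subspace containing at least half of $\cB\cap V$, and repeat. This attaches to $V$ a subspace
\begin{equation}\label{eq:core}
W\subseteq V,\qquad W\in\cW_w(\cB),\qquad 1\le w\le r,\qquad k_\cB(W)\gtrsim K.
\end{equation}
For given $w$, there are $\lesssim H^{nw}K^{-n}$ possibilities for $W$, by~\eqref{eq:moment}. The space $V$ is spanned by $W$ and $r-w$ elements of $\cP$, which can be chosen in $O(H^{n(r-w)})$ ways. This proves~(i).

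In~(ii), these $r-w$ elements can be taken among the rows of the matrix. Each of the other $m-r+w$ rows then has $O(K)$ possibilities. So the number of matrices with given $w$ is
\begin{equation}\label{eq:w}
\lesssim H^{nr}K^{m-n-(r-w)},
\end{equation}
which proves~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
The general bound is Lemma~\ref{lem:rich}~(ii) with $K=1$.

Now let $r=1$. Consider a block whose non-vanishing coordinates form a set $\cJ$ of cardinality $\nu$. Proportional vectors lie in the same cell. So Lemma~\ref{lem:energy} in dimension $\nu$, together with~\eqref{eq:triv}, gives
\[
\sum_{\dim V=1}k_\cB(V)^n\ll H^{n-\nu}\log H\prod_{j\in\cJ}Z_j.
\]
(For $\nu=1$ this is trivial.) Summing geometric series, we see that the $n$th roots of the right sides add up, over all blocks, to $O(H(\log H)^{1/n})$. By the Minkowski inequality,
\[
L_{\vf,1}(H)\ll\sum_{\dim V=1}k(V)^n\ll H^n\log H.
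\]

\subsection{Proof of Theorem~\ref{thm:paucity}}
Every matrix of rank one is row-trivial, so let $r\ge2$. Let $c$ be as in Corollary~\ref{cor:gcd}, let $\kappa$ be given by~\eqref{eq:kappa}, and put
\[
\eps=\min\{c/(8n),\,1/(4n^2)\}.
\]
We classify the matrices of rank $r$ which are not row-trivial according to $k(V)$, where $V$ is the row space.

\subsubsection*{Small $k(V)$}
Suppose that $k(V)<H^\eps$, and put $T=H^{1/4}$. Any $r$ independent rows determine $V$, and then the other rows can be chosen in $O(H^{n\eps})$ ways. By Corollary~\ref{cor:gcd}, at most $H^{nr-c/8+o(1)}$ of our matrices have $r$ independent rows with $\sG\ge T$.

Consider one of the others and choose $r$ independent rows. Some non-zero row is proportional to none of them. These $r+1$ rows satisfy a linear relation with a primitive vector of coefficients $\vu\in\Z^{r+1}$, at least three of which are non-zero. If $u_i\ne0$, then the remaining $r$ of these rows are independent, and by Cramer's rule $u_i$ divides all their $r\times r$ minors. Hence $|\vu|<T$.

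For fixed $\vu$, each column gives an equation $\sum_iu_if_{i,j}(x_{i,j})=0$ in $r+1$ variables. Select three variables with non-zero coefficients and fix the other $r-2$. By Lemma~\ref{lem:curve}, all but $O(1)$ values of the first selected variable leave at most $H^{1/2+o(1)}$ choices for the other two. The remaining values leave $O(H)$ choices. So the equation has at most $H^{r-1/2+o(1)}$ solutions, and the number of these matrices is at most
\[
T^{r+1}H^{n(r-1/2)+n\eps+o(1)}\le H^{nr-n/4+n\eps+o(1)}.
\]

If $m<n$, then Lemma~\ref{lem:rich}~(ii) shows that $\lesssim H^{nr-\eps}$ matrices have $k(V)\ge H^\eps$, and the proof is complete. From now on $m=n$.

\subsubsection*{Intermediate $k(V)$}
Suppose that $H^\eps\le k(V)\le H^{\kappa-\eps}$, and take $\cB$ and $W$ as in~\eqref{eq:core}. By~\eqref{eq:w}, there are $\lesssim H^{nr-\eps}$ matrices with $w<r$. If $w=r$, then $V\in\cW_r(\cB)$ and $H^{\eps/2}\le k_\cB(V)\le H^{\kappa-\eps}$. The number of matrices with row space $V$ is $\ll k(V)^n\lesssim k_\cB(V)^n$. So Proposition~\ref{prop:saving}, with $\eps/2$ in place of $\eps$, gives a power saving.

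\subsubsection*{Large $k(V)$}
Let $U$ be the column space, and define $k'(U)$ in the same way as $k(V)$, but for $\vf^{\,t}$. We may discard the column-trivial matrices and apply the previous two cases to $\vf^{\,t}$. It remains to count the matrices which are not row-trivial and satisfy
\[
K\le k(V)<2K,\qquad K'\le k'(U)<2K',\qquad K,K'\ge H^{\kappa-\eps},
\]
for each of $\lesssim1$ pairs $(K,K')$. By Lemma~\ref{lem:rich}~(i), there are $\lesssim H^{2nr}(KK')^{-n}$ pairs $(U,V)$. Fix one of them. The space $U$ determines all linear relations between the rows. So the matrix is determined, in $O(1)$ ways, by $r$ specified rows, each of which lies in $V$.

If $r\ge3$, we choose these rows in $O(K^r)$ ways. The total is
\[
\lesssim H^{2nr-(2n-r)(\kappa-\eps)}\le H^{nr-1+2n\eps},
\]
because
\[
(2n-r)\kappa-nr=\frac{n(n-r)(r-2)}{n-1}\ge1.
\]

If $r=2$, there are three pairwise independent rows, say the first three. Then
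\[
f_{3,j}(x_{3,j})-\beta f_{2,j}(x_{2,j})=\alpha f_{1,j}(x_{1,j}),\qquad 1\le j\le n,
\]
with non-zero $\alpha,\beta\in\Q$ determined by $U$. A vector of $V$ is determined by two coordinates, say the first two. By Lemma~\ref{lem:curve}, all but $O(1)$ special values of $x_{1,j}$ leave at most $H^{1/2+o(1)}$ choices for $x_{2,j}$.

If neither $x_{1,1}$ nor $x_{1,2}$ is special, there are $O(K)$ choices for the first row and then at most $H^{1+o(1)}$ for the second. Otherwise there are $O(H)$ choices for the first row and $O(K)$ for the second. So each pair $(U,V)$ gives at most $KH^{1+o(1)}$ matrices. Now $(2n-1)\kappa=2n+1+1/(n-1)$, and so the total is at most
\[
H^{4n+1-(2n-1)(\kappa-\eps)+o(1)}\le H^{2n-1/(n-1)+2n\eps+o(1)}.
\]
As $2n\eps\le1/(2n)$, both cases give a power saving, which concludes the proof.

\subsection{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}
Below, $\eta>0$ may decrease from line to line, and $T=H^{1/(4n)}$.

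\subsubsection*{One class of proportional rows}
Let $1\le\#\cI<n$. Let $R_\cI(H)$ be the number of ways to choose the rows indexed by $\cI$ so that they are non-zero and mutually proportional. We claim that
\begin{equation}\label{eq:class}
R_\cI(H)=\gamma(\cI)(2H)^n+O\left(H^{n-\eta}\right).
\end{equation}
This is clear for $\#\cI=1$, so let $\#\cI\ge2$. The rows have the form $u_i\vy$, $i\in\cI$, with a non-zero $\vy\in\Z^n$ and a unique $\vu\in\cU_\cI$, which we call their \emph{ratio}.

We first bound the number of choices with $|\vu|\ge T$. For this we may use Section~\ref{sec:reduce}, applied to the rows indexed by $\cI$. Let $V=\R\vy$ and $K=T^{c/(2n)}$. By Lemma~\ref{lem:rich}~(ii), there are $\lesssim H^n/K$ choices with $k(V)\ge K$. In each of the others, the entries of some row have a common divisor which is at least $T$. By Corollary~\ref{cor:gcd} there are at most $H^{n+o(1)}T^{-c}K^n$ of these. Hence
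\begin{equation}\label{eq:tail}
\#\{\text{choices with } |\vu|\ge T\}\ll H^{n-\eta}.
\end{equation}

Next, let $P_j(\vu)$ be the number of integer points of $\cC_j(\vu)$ in $[-H,H]^\cI$. There are $P_1(\vu)\cdots P_n(\vu)+O(1)$ choices with ratio $\vu$. Fix $h\in\cI$. A point of $\cC_j(\vu)$ is determined by $x_h$ in $O(1)$ ways, and for each $i\ne h$ it satisfies
\[
u_if_{h,j}(x_h)-u_hf_{i,j}(x_i)=0.
\]
We apply Lemma~\ref{lem:curve} to each of these plane curves. It shows that $\cC_j(\vu)$ contains $O(1)$ lines, that they all pass through the fixed point $(\xi_{f_{i,j}})_{i\in\cI}$, and that the rational ones carry all but $H^{1/2+o(1)}$ of the points counted. Such a line $\va+\R\vv$, with $\va$ integral and $\vv$ primitive, carries $2H/|\vv|+O(1)$ points. Thus, uniformly in $\vu$,
\[
P_j(\vu)=2H\rho_j(\vu)+O\left(H^{1/2+o(1)}\right),\qquad\rho_j(\vu)\ll1.
\]
There are $O(H^{1/4})$ ratios with $|\vu|<T$, so by~\eqref{eq:tail}
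\[
R_\cI(H)=(2H)^n\sum_{|\vu|<T}\prod_{j=1}^n\rho_j(\vu)+O\left(H^{n-\eta}\right).
\]

Suppose that $\cC_j(\vu)$ contains a line with primitive direction $\vv$. Then no $v_i$ vanishes, and the $f_{i,j}$, $i\in\cI$, have a common degree $d\le e$. Moreover, $\vu$ is proportional to $(a_{i,j}v_i^d)_{i\in\cI}$, where $a_{i,j}$ is the leading coefficient of $f_{i,j}$. So $\vv$ determines $\vu$, and $|\vu|\ll|\vv|^e$. Since $\#\cI<n$, we obtain
\[
\sum_{|\vu|\ge T}\prod_{j=1}^n\rho_j(\vu)\le\sum_{j=1}^n\sum_{|\vu|\ge T}\rho_j(\vu)^n
\ll\sum_{\substack{\vv\in\Z^\cI\\ |\vv|\gg T^{1/e}}}|\vv|^{-n}\ll T^{-1/e}.
\]
This proves the convergence of $\gamma(\cI)$, and also~\eqref{eq:class}.

\subsubsection*{Row-trivial matrices}
Consider the sum
\[
\sum_{\{\cI_1,\ldots,\cI_r\}}R_{\cI_1}(H)\cdots R_{\cI_r}(H)\prod_{i\notin\cI_1\cup\cdots\cup\cI_r}\omega_i
\]
over the same collections as in $\fS_r(\vf)$. It counts each row-trivial matrix of rank $r$ exactly once. Every other matrix which it counts has smaller rank and is counted $O(1)$ times. By Theorem~\ref{thm:upper}, these contribute $\lesssim H^{n(r-1)}$. Our assumptions give $\#\cI_s\le m-r+1<n$ for all $s$. So by~\eqref{eq:class} the number of row-trivial matrices of rank $r$ is
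\[
\fS_r(\vf)(2H)^{nr}+O\left(H^{nr-\eta}\right).
\]
For $m<n$, the result now follows from Theorem~\ref{thm:paucity}.

\subsubsection*{Square matrices}
For $m=n$, the same formula with $\vf^{\,t}$ counts the column-trivial matrices. It remains to bound the number of matrices which are trivial in both senses. By~\eqref{eq:class} and~\eqref{eq:tail}, only $O(H^{nr-\eta})$ of them have a class of rows or columns whose ratio has norm at least $T$.

Each of the others is determined, in $O(1)$ ways, by its classes, their ratios, and an $r\times r$ submatrix with one row and one column from each class. There are $O(T^{2n}H^{r^2})=O(H^{nr-1})$ such matrices, since $2\le r<n$. Theorem~\ref{thm:paucity} now completes the proof.

\subsection{Proof of Corollary~\ref{cor:powers}}
Matrices of rank at most $n-2$ are negligible by Theorem~\ref{thm:upper}. We apply Theorem~\ref{thm:asym} with $r=n-1$. Here $\omega_i=1$, so $\fS_{n-1}(\vf)=n+\binom n2\gamma$, where $\gamma=\gamma(\{1,2\})$.

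Let $a,b$ run over coprime positive integers. For odd $d$, rational lines occur exactly for $\vu=(a^d,\pm b^d)$, and then $\rho_j(\vu)=1/\max\{a,b\}$. For even $d$, they occur exactly for $\vu=(a^d,b^d)$, and then $\rho_j(\vu)=2/\max\{a,b\}$. Hence
\[
\gamma=\tau\sum_{\gcd(a,b)=1}\frac1{\max\{a,b\}^n}
=\frac{\tau}{\zeta(n)}\sum_{t=1}^\infty\frac{2t-1}{t^n}
=\tau\left(\frac{2\zeta(n-1)}{\zeta(n)}-1\right).
\]
Since $\vf^{\,t}=\vf$, the result follows.

\section{Further comments and open problems}

The saving $\eta$ can be computed from the proofs, but it is small and we have not optimised it. In particular, when proportional rows are excluded and $n$ is large compared with $m$, the bounds of~\cite{BlLi} and~\cite[Remark~2.2]{MOS} can be stronger than Theorem~\ref{thm:paucity}.

\begin{prob}
For polynomials of degrees at least two, find the order of magnitude of the number of matrices of rank $r$ in $\cM_\vf(H)$ which are neither row-trivial nor column-trivial.
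\end{prob}

In two cases we prove only an upper bound. For square matrices of rank one, the bound $H^n\log H$ is attained by monomials, but we have no asymptotic formula for general $\vf$. If some entries of $\vf$ are linear and $r\ge2$, we have not determined the best power of $\log H$ in Theorem~\ref{thm:upper}.

Finally, our argument uses the geometry of linear subspaces of $\R^n$. It does not address the questions of~\cite{MOS} on ranks modulo a prime or on prescribed non-zero determinants.

\end{document}
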